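# Network synchronization: the exact optimum for scale-free topologies of large minimum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a scale-free network can be wired for synchronization. For degree exponent $2<\gamma\le3$ and large minimum degree, the smallest Laplacian eigenratio among all simple graphs with the given degrees is $k_{\max}/(k_{\min}-c(\gamma)+o(1))$. The constant $c(\gamma)$ solves an explicit one-dimensional variational problem, and $0.235<c(3)<0.246$. The proof combines an upper bound on the spectral gap, valid for every wiring, with a matching construction. It also identifies the correlation that optimality forces: the number of minimum-degree neighbours of a node is a staircase function of its degree. The assortativity coefficient does not detect this correlation.

## 1. Introduction

The stability range of the synchronous state of a network of identical oscillators is governed by the Laplacian eigenratio $Q=\lambda_N/\lambda_2$, small values being best [1]. Donetti, Hurtado and Muñoz [2] asked which wiring minimizes $Q$ when a scale-free degree distribution is imposed. They proved

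$$\lambda_2\le(1-r)\,\frac{\overline k\;\overline{k^3}-(\overline{k^2})^2}{\overline k\,(\overline{k^2}-\overline k^{\,2})},\tag{1}$$

where $r$ is Newman's assortativity coefficient and bars denote averages over nodes. Using simulated annealing they found that optimized networks are disassortative, in agreement with [3]. Neither approach gives the optimal value. In fact, for exponents $\gamma\le3$ the right side of (1) diverges with $N$ unless $r\to1$ (section 3.3).

Other known results leave a wide interval. Write $\delta=k_{\min}$. Fiedler's bound $\lambda_2\le\delta$ for non-complete graphs [4] gives $Q\ge k_{\max}/\delta$, one reason why heterogeneity hinders synchronization [5]. For uncorrelated networks, the spectral edge found in [6] is $\delta-2\sqrt{\delta-1}$; see also [7]. Poorly synchronizable wirings with given degrees were built in [8]. Recent sharp results concern the smallest gap at given minimum degree [9], or the largest gap when only the number of links is fixed [10]. We know of no earlier determination of the optimum for a power law.

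Fix $2<\gamma\le3$ and put $\rho=\gamma-1$. Let $P(k)\propto k^{-\gamma}$ for $k\ge\delta$. For each $\delta$, take degree sequences of length $N\to\infty$, with even sum and minimum $\delta$, whose empirical distribution and mean converge to those of $P$. This covers independent sampling from $P$, with or without a diverging cutoff. Let $\lambda_2^*$ be the largest gap and $Q^*$ the smallest eigenratio among simple graphs with these degrees. Nodes of degree $\delta$ will be called *minimal*.

As $\delta\to\infty$, the rescaled degree $k/\delta-1$ tends to a variable $x$ with $\Pr(x>y)=(1+y)^{-\rho}$. A *profile* is a joint law of $x$ and an integer $m\ge0$ with $\langle m\rangle=\rho$. Here $m$ stands for the number of minimal neighbours of a node. Define

$$\mathcal A=\Big\langle\frac mx\Big\rangle,\qquad \mathcal B=\min_{t\ge0}\Big\{t^2+\Big\langle\frac{(m-\rho-t)_+^2}{x}\Big\rangle\Big\}-\rho^2,\qquad c(\gamma)=\frac1\rho\min_{\text{profiles}}\max(\mathcal A,\mathcal B).\tag{2}$$

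**Theorem.** *Let $2<\gamma\le3$ and $c=c(\gamma)$. Then $0<c<1$, and the following hold.*

*(i) The optimal gap and eigenratio satisfy*

$$\lim_{\delta\to\infty}\limsup_{N\to\infty}\Big(\big|\lambda_2^*-\delta+c\big|+\Big|\frac{k_{\max}}{Q^*}-\delta+c\Big|\Big)=0 .$$

*(ii) Let $\delta\to\infty$, with $N$ growing sufficiently fast, and take any networks with $\lambda_2\ge\delta-c-o(1)$. Every limit point of the empirical law of $(k/\delta-1,m)$ minimizes (2), and is a staircase of the form (6) below. In particular, only a vanishing fraction of the links of minimal nodes end at nodes of degree at most $2\delta$.*

*(iii) For every $\epsilon>c$ and all large $\delta$, there are networks with $\lambda_2\ge\delta-\epsilon-o(1)$, $\lambda_N=k_{\max}+O(1)$ and $r\to0$ as $N\to\infty$.*

Section 2 proves the upper bound and solves (2). Section 3 constructs the matching networks. The construction uses the theorem of Bordenave and Collins on random lifts [11]. The benefit of linking low-degree nodes to high-degree ones appears in Kolokolnikov's semi-regular graphs [12].

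## 2. A sharp upper bound for the spectral gap

### 2.1 Two constraints on the degree correlations

Consider any simple graph with minimum degree $\delta$ and $n_0$ minimal nodes. Suppose that $\lambda_2\ge\lambda:=\delta-\epsilon$, where $0<\epsilon<1$. For a non-minimal node $w$, put $X_w=(k_w-\lambda)/\delta$ and let $m_w$ count its minimal neighbours. Write $[\,\cdot\,]$ for $N^{-1}$ times the sum over non-minimal nodes. Set $\rho_G=\delta n_0/N$ and $\theta=\delta(1+\delta/\epsilon)^2/N$.

**Proposition 1.** *If $\epsilon+\theta<1/\epsilon$, then $[m]=\rho_G$ and*

$$\Big[\frac mX\Big]\le\rho_G(\epsilon+\theta),\qquad \min_{t\ge0}\Big\{t^2+\Big[\frac{(m-\rho_G-t)_+^2}{X}\Big]\Big\}\le\rho_G^2+\rho_G\epsilon.\tag{3}$$

*Proof.* As in [2], we use the variational characterization of $\lambda_2$. For every vector $f$,

$$\sum_v(k_v-\lambda)f_v^2-2\sum_{v\sim w}f_vf_w+\frac\lambda N\Big(\sum_vf_v\Big)^2\ge0,\tag{4}$$

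where each link is counted once. If $f\ge0$, we may drop any links from the middle sum.

Let $v$ be minimal and put $\Sigma_v=\sum_{w\sim v}(k_w-\lambda)^{-1}\le\delta/\epsilon$. Take $f_v=1$, $f_w=(k_w-\lambda)^{-1}$ on the neighbours of $v$, and zero elsewhere. Then (4) gives $\Sigma_v\le\epsilon+\theta<1/\epsilon$. Hence no two minimal nodes are adjacent, and $[m]=\rho_G$. Summing over $v$ gives the first inequality.

Next take $f=\delta$ on minimal nodes and $f_w=(m_w-\tau)_+/X_w$ on the others. Here $\tau=\rho_G+t$, and $t\ge0$ is the unique solution of $t=[f]$. Dividing (4) by $\delta N$ gives

$$\rho_G\epsilon+[Xf^2]-2[mf]+\tau^2\ge0 .$$

Since $[mf]=[Xf^2]+\tau t$ and $\tau^2-2\tau t=\rho_G^2-t^2$, the second inequality follows. ∎

The first constraint pushes the links of minimal nodes towards large degrees. The second prevents them from concentrating on too few hubs, with which they would form a community.

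Now let $\delta\to\infty$, with $N$ so large that $\theta\to0$, $\rho_G\to\rho$, and $X\to x$ in law and in mean. By (3), $t$ stays bounded. For any set $E$ of nodes,

$$[m1_E]\le\tau[1_E]+\big([(m-\tau)_+^2/X]\,[X1_E]\big)^{1/2},$$

so $m$ is uniformly integrable. Thus limit points of the law of $(X,m)$ exist and are profiles. By Fatou's lemma they satisfy

$$\max(\mathcal A,\mathcal B)\le\rho\epsilon .\tag{5}$$

Bounded profiles supported on $x>1$ have finite $\mathcal A$ and $\mathcal B$. The same compactness argument therefore shows that the minimum in (2) is attained. Since $\mathcal A>0$ for every profile, $c>0$.

### 2.2 The optimal profile

For a threshold $x_0>0$, put

$$w=\frac1{1+x_0},\qquad T=\Pr(x>x_0)=w^\rho,\qquad D=\langle(x-x_0)_+\rangle=\frac{w^{\rho-1}}{\rho-1},\qquad R=\Big\langle\frac{(x-x_0)_+^2}x\Big\rangle .$$

**Lemma 2.** *For every minimizer of (2) there are $x_0>1$, $\alpha>1$ and $\tau=\rho+t\ge\rho$ such that, almost surely,*

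$$m=\operatorname*{arg\,max}_{j\in\{0,1,2,\dots\}}\Big\{\alpha(x-x_0)\,j-\tfrac12(j-\tau)_+^2\Big\}.\tag{6}$$

*With $f=(m-\tau)_+/x$ and $p=\min(m/\tau,1)$, one has*

$$\langle m\rangle=\rho,\qquad t=\langle f\rangle,\qquad\mathcal A=\mathcal B=\rho c,\tag{7}$$

$$\langle mf\rangle=\rho(\tau+c),\qquad m\le\alpha(x+p),\qquad\alpha D\le\rho,\qquad2\rho D(1+T)<(3+T)(1-T).\tag{8}$$

Thus $m$ vanishes below $x_0$, and above it stays within $1$ of $\tau+\alpha(x-x_0)$. The constant $c$ is the least value of $\mathcal A/\rho$ among the solutions $(x_0,\alpha,t)$ of the three equations $\langle m\rangle=\rho$, $t=\langle f\rangle$, $\mathcal A=\mathcal B$.

*Proof.* Let $t$ attain the minimum in $\mathcal B$. Differentiation gives $t=\langle f\rangle$.

With this $t$ fixed, both objectives and the constraint are linear in the joint law. Moreover, $\langle m\rangle$ can be varied to either side of $\rho$. Convex separation gives multipliers $\mu\in[0,1]$ and $\kappa\in\mathbb R$ such that $m$ almost surely minimizes

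$$\mu j+(1-\mu)(j-\tau)_+^2-\kappa xj ,$$

and each objective with positive weight equals $\rho c$. The degenerate cases are excluded as follows.

- If $\kappa\le0$, then $m=0$ unless $\kappa=\mu=0$. In that remaining case $m\le\tau$, so $\mathcal B=-\rho^2\ne\rho c$. Hence $\kappa>0$.
- If $\mu=1$, no minimum exists for large $x$.
- If $\mu=0$, then $m\ge1$ everywhere and $\mathcal A=\infty$.

This proves (6) and (7) for some $x_0,\alpha>0$. Also $\langle mf\rangle=\langle xf^2\rangle+\tau t=\rho(\tau+c)$.

It remains to estimate the parameters. For $x>x_0$ put $y=\alpha(x-x_0)$. As a function of $y$, the maximum in (6) has derivative $m$. It differs from $\tau y+y^2/2$ by an amount in $[-1/8,0]$, and the difference vanishes at $y=0$. The density of $y$ is decreasing and starts at $\rho wT/\alpha$. Integration by parts therefore gives $\langle m-\tau-y;\,x>x_0\rangle\ge-\rho wT/(8\alpha)$, that is,

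$$\alpha D+tT\le M:=\rho\Big(1-T+\frac{wT}{8\alpha}\Big).\tag{9}$$

Comparing $j=m$ with $j=m-1$ in (6) shows that $xf\le y+\frac12$. Consequently $(xf)^2-xf\le y^2$, and $t\le\alpha T+\frac12\langle p/x\rangle$. Since $m=\tau p+xf$, the equation $\mathcal A=\mathcal B$ now gives

$$\rho^2=t^2-\tau\langle p/x\rangle+\big(\langle xf^2\rangle-t\big)\le\alpha tT+\alpha^2R .\tag{10}$$

Under the weight $(x-x_0)_+/D$, the variable $u=(1+x_0)/(1+x)$ has the Beta$(\rho-1,2)$ law, with mean $(\rho-1)/(\rho+1)$. Furthermore, $(x-x_0)/x=(1-u)/(1-wu)$ is concave in $u$. By Jensen's inequality,

$$R\le\omega D,\qquad\omega=\frac2{\rho+1-(\rho-1)w}\in[\tfrac23,1].$$

Equations (9) and (10) give $\rho^2\le\alpha M$, which forces $\alpha>1$. So $\alpha D\le M\le\rho(1-T+wT/8)\le\rho$. They also give

$$\rho^2D\le\alpha D\,\big(M-(1-\omega)\alpha D\big)\le\omega M^2,$$

because the middle expression increases with $\alpha D\in[0,M]$. Therefore

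$$D\le\omega\,(1-T+wT/8)^2 .\tag{11}$$

Suppose $w\ge\frac12$. Since $\rho\le2$, we have $D/\omega\ge w(3-w)/2\ge5/8$ and $T\ge w^2\ge\frac14$. The square in (11) is then at most $(25/32)^2<5/8$, a contradiction. Hence $w<\frac12$, that is, $x_0>1$.

It follows that $f\le\alpha$. The identity for $\langle mf\rangle$ then gives $\tau\le\alpha$, and so $m\le\alpha(x+p)$.

Finally, $\rho\omega\le4/(3-w)$, and

$$(3+T)(3-w)\ge(3+w^2)(3-w)=8+(1-w)^3\ge65/8 .$$

Thus $2\rho\omega\le\frac{64}{65}(3+T)$. Using $T<\frac12$ and $w\le\sqrt T$,

$$\frac{(1+T)(1-T+wT/8)^2}{1-T}\le(1-T^2)\Big(1+\frac{wT}4\Big)^2\le e^{T^{3/2}/2-T^2}\le e^{27/4096}<\frac{65}{64}.$$

Together with (11), this proves the last inequality in (8). ∎

Since $x_0>1$, we have $\rho c=\mathcal A<\rho$, so $c<1$. Applying (5) with $\epsilon<c$ now gives a contradiction. Hence $\lambda_2^*\le\delta-c+o(1)$. The same bound holds for $k_{\max}/Q^*$, because $\lambda_N\ge k_{\max}$. Applying (5) with $\epsilon\to c$, and using Lemma 2, proves part (ii) of the Theorem.

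### 2.3 Size of the constant

For any $x_0>0$, put $J=\langle1/x;\,x>x_0\rangle$ and $I=T-x_0J$, so that $R=D-x_0I$.

Take $F=\alpha(1-x_0/x)_+$ with any $\alpha>0$. The inequality $(m-\tau)_+^2/x\ge2(m-\tau)F-xF^2$ gives $\mathcal B\ge2\langle mF\rangle-\langle xF^2\rangle-(\rho+\langle F\rangle)^2$. Since $\langle mF\rangle\ge\alpha(\rho-x_0\mathcal A)$,

$$\rho c\ge\frac{2\alpha\rho-\alpha^2R-(\rho+\alpha I)^2}{1+2\alpha x_0}.\tag{12}$$

Conversely, on $x>x_0$ round $\tau+\alpha(x-x_0)$ at random, without bias, to an adjacent integer, and put $m=0$ elsewhere. If $\tau=\rho+t$ and $\tau T+\alpha D=\rho$, this is a profile. Hence

$$\rho c\le\max\big\{\tau J+\alpha I,\ \ t^2+\alpha^2R+J/4-\rho^2\big\}.\tag{13}$$

For $\gamma=3$ and $x_0=4/3$, one has $T=9/49$, $D=3/7$ and $J=2\ln(7/4)-51/49$. Taking $\alpha=11/3$ in (12) and $t=0.29$ in (13) gives

$$0.235<c(3)<0.246 .$$

For $\zeta=\gamma-2\to0$, take $x_0=s\,\zeta^{-1/\zeta}$ with $s$ fixed. Then

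$$D=1-\zeta\ln s+O(\zeta^2),\qquad R=1-\zeta(\ln s+\tfrac12)+O(\zeta^2),\qquad I\sim\frac{\zeta}{2x_0},\qquad J=o(I).$$

Use (12) with $s=\sqrt e$ and $\alpha=\rho/R$. Use (13) with $t=0$ and $s<\sqrt e$, for which its second entry is eventually negative. Letting $s\uparrow\sqrt e$, the two bounds match:

$$c(\gamma)\sim\frac{(\gamma-2)^{(\gamma-1)/(\gamma-2)}}{2\sqrt e}\qquad(\gamma\downarrow2).$$

## 3. Optimal network design

Fix $\epsilon>c$ and put $\lambda=\delta-\epsilon$. We first extend the optimal profile to a wiring rule for all nodes. We then realize the rule on a template with about $\delta/\rho$ nodes, and finally enlarge the template to $N$ nodes.

### 3.1 The wiring rule

The *hubs* will be the nodes in $H=\{x>x_*\}$. A non-minimal node sends about $\delta a(x)$ links to hubs according to a common density $\nu$. Some non-hubs add a correction $\delta b(x)\sigma$, which absorbs the remaining link ends of the hubs.

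**Lemma 3.** *There are $x_*,\beta>0$ and piecewise continuous functions $m,\nu,\sigma,a,b$ of $x$ with the following properties.*

*(a) The functions $m,\nu,\sigma$ are $O(x)$ and vanish off $H$. Also $m$ is a profile, $\nu\ge0$, $\langle\nu\rangle=1$ and $S:=\langle\sigma\rangle>0$. We have $0\le a\le1$, with $a=1$ off $H$. The function $b\ge0$ is bounded, has compact support in $(0,x_*)$, and satisfies $\langle b\rangle=1$.*

*(b) We have $\nu(y)+b(x)\sigma(y)\ge0$ for all $x,y$, and $Sb\le(1-\beta)x$. On $H$, the function $h=a-1+\langle a\rangle\nu+\sigma$ satisfies $\beta x\le h\le(1-\beta)x$.*

*(c) We have $\langle m/h\rangle<\rho\epsilon$ and $\langle\nu/h\rangle<1+\epsilon$.*

*(d) If $\langle hg^2;H\rangle<\infty$ and $\langle\nu g\rangle=0$, then*

$$\frac{\langle mg\rangle^2}{\rho\epsilon}+\frac{\langle\sigma g\rangle^2}S\le(1-\beta)\langle hg^2;H\rangle .$$

*Proof.* Take $m,f,p$ from Lemma 2, and put $a=1-p$ and $\ell=\langle a\rangle$. For $0<x_*\le x_0$, set $\eta=(x+p)1_H$ and $S=\langle\eta\rangle-\ell$. We shall choose $x_*$ so that $S>0$. Define

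$$\nu=\frac{\tau Sm+\rho c\,\eta}{\langle\tau Sm+\rho c\,\eta\rangle},\qquad\sigma=\eta-\ell\nu .$$

Then $\langle\sigma\rangle=S$, and $h=x$ on $H$.

Put $g_*=(f-\tau)1_H$, so that $xg_*=m-\tau\eta$. By (7) and (8),

$$\langle mg_*\rangle=\rho c,\qquad\langle\eta f\rangle=\rho-\tau\langle p\rangle+t=\tau\ell,\qquad\langle\eta g_*\rangle=-\tau S .$$

Thus $V:=\langle xg_*^2\rangle=\rho c+\tau^2S$. If $\langle\nu g\rangle=0$, then

$$\langle\sigma g\rangle=\langle\eta g\rangle=-\frac{\tau S}{\rho c}\langle mg\rangle,\qquad\langle xg_*g\rangle=\frac V{\rho c}\langle mg\rangle .$$

The Cauchy–Schwarz inequality gives

$$\langle xg^2;H\rangle\ge\frac{V\langle mg\rangle^2}{(\rho c)^2}=\frac{\langle mg\rangle^2}{\rho c}+\frac{\langle\sigma g\rangle^2}S .$$

Both terms on the right are fixed multiples of $\langle mg\rangle^2$. Replacing $c$ by $\epsilon$ in the first one therefore gives (d) with a positive margin. Also $\langle m/x\rangle=\rho c<\rho\epsilon$. It remains to choose $x_*$ and $b$.

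*Case 1: $S>0$ at $x_*=x_0$.* Keep this threshold. Then $\langle\nu/x\rangle<1$, because $x_0>1$.

We have $\langle\eta\rangle\le\rho D$. By (8), $m/\rho\le\eta/D\le2\eta/\langle\eta\rangle$, so $\nu\le2\eta/(\ell+S)$. Consequently $\nu+b\sigma\ge\min(1,S/\ell)\,\nu$ whenever $0\le b\le2/\ell$.

A suitable $b$ therefore exists if $\langle\min(x/S,2/\ell);\,x\le x_0\rangle>1$. With $s=S/\ell$ and $\rho\le2$,

$$\langle\min(x,2s);\,x\le x_0\rangle\ge\frac{2s}{1+2s}-2sT .$$

The right side exceeds $S=s\ell$ precisely when $(1+2s)(\ell+2T)<2$. Since $\ell\ge1-T$,

$$(1+2s)(\ell+2T)\le(2\rho D-\ell)\Big(1+\frac{2T}\ell\Big)\le(2\rho D-1+T)\frac{1+T}{1-T}<2,$$

where the last step is (8).

*Case 2: $S\le0$ at $x_*=x_0$.* As $x_*\downarrow0$, $\langle\eta\rangle$ increases continuously to $\langle x\rangle+\langle p\rangle>1>\ell$. Here we use $\langle x\rangle=1/(\gamma-2)\ge1$. So $S$ vanishes at some positive threshold, and we take $x_*$ slightly below it.

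As $S\downarrow0$, the bound $m\le\alpha\eta$ shows that $\ell\nu/\eta\to1$ and $\sigma/\nu\to0$, uniformly on $H$. Any fixed $b$ as in (a) is then admissible. Moreover, $p$ is supported on $x>1$ and $\langle x\mid H\rangle\ge1$, so

$$\langle\eta/x\rangle=\Pr(H)+\langle p/x\rangle\le\langle x;H\rangle+\langle p\rangle=\langle\eta\rangle .$$

Hence $\langle\nu/x\rangle<1+\epsilon$ for small $S$.

In both cases, finally replace $\sigma$ by $\sigma-\kappa\nu$ with $\kappa>0$ small. Then $h=x-\kappa\nu$, and $\nu$ is comparable to $x$ on $H$. All the strict inequalities persist, and (a)–(d) hold for small $\beta$. ∎

### 3.2 A finite template

In this subsection, asymptotic notation and "with high probability" refer to $\delta\to\infty$. Put $n+1=\lfloor\delta/\rho\rfloor$ and $z_v=(1-v/(n+1))^{-1/\rho}-1$ for $1\le v\le n$. Let $\hat k_0=\delta$. For $v\ge1$, let $\hat k_v$ be the largest integer $k$ with $\sum_{j<k}P(j)<v/(n+1)$.

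Comparing sums with integrals gives $P(\delta)<\rho/\delta$ and $\sum_{j\ge k}P(j)>(k/\delta)^{-\rho}/(1+\rho/\delta)$. Hence, uniformly in $v\ge1$,

$$\hat k_v\ge\delta+v,\qquad\hat k_v\ge(1-o(1))\,\delta(1+z_v).\tag{14}$$

**Lemma 4.** *For large $\delta$ there is a loopless multigraph $B$ on $\{0,\dots,n\}$ with $\deg v\le\hat k_v$ and $\lambda_2(B)\ge\lambda$. Moreover, there are numbers $y_v>0$ such that, counting neighbours with multiplicity,*

$$\frac1{y_v}+\sum_{u\sim v}y_u\le e_v:=\deg v-\lambda\qquad\text{for every }v.\tag{15}$$

*Proof. Construction.* A subscript $v$ on $a,b,h$ means evaluation at $z_v$. Averages over $v$ of piecewise continuous $O(1+x)$ functions converge to $\langle\cdot\rangle$, by dominated convergence. Let $H$ now denote $\{i:z_i>x_*\}$, and let $\Lambda=\{1,\dots,n\}\setminus H$.

Since $\sum_im(z_i)=\delta+o(n)$, changing $o(n)$ positive terms by one gives integers $\hat m_i$ with sum $\delta$. Divide the vectors $(\nu(z_i))$ and $(\sigma(z_i))$ by $\sum_j\nu(z_j)$ to obtain $\hat\nu$ and $\hat\sigma$. Then $\hat S=\sum_i\hat\sigma_i\to S$.

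Join node $0$ to each $i\in H$ by $\hat m_i$ parallel links. Each node $v\ge1$ emits $d_v$ links, whose other ends are drawn independently from the probability vector $\pi_v$ on $H$, where

$$\pi_v=\frac{\hat\nu+b_v\hat\sigma}{1+b_v\hat S},\qquad d_v=\begin{cases}\lfloor\delta a_v\rfloor,&v\in H,\\ \delta+\lfloor\delta\hat Sb_v\rfloor+\min(v,\lceil\delta^{3/4}\rceil),&v\in\Lambda.\end{cases}$$

Note that $\pi_v(i)=O(h_i/n)$ and $\sum_{v\in\Lambda}1/e_v=O(\delta^{1/4})$.

The expected degree of $i\in H$ is $\delta(1+h_i)+o(\delta h_i)$. Chernoff's bound and a union bound show that, with high probability,

$$e_i=(1+o(1))\,\delta h_i\qquad\text{uniformly on }H.\tag{16}$$

The expected number of loops at $i$ is $O(h_i)$. Discarding the loops therefore preserves (16) with high probability, and it leaves the Laplacian unchanged. The degree bounds follow from (14), (16) and Lemma 3(b).

*Fluctuations.* For vectors on $H$, define the norm and the dual inner product

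$$\|g\|^2=\sum_i\delta h_ig_i^2,\qquad(\phi,\psi)=\sum_i\frac{\phi_i\psi_i}{\delta h_i}.$$

For any vectors $\psi_j$, the sum $\sum_j(\psi_j\cdot g)^2$ is at most $\|g\|^2$ times the operator norm of their Gram matrix in $(\cdot,\cdot)$.

Let $r_v$ be the vector counting the links emitted by $v$, and put $\xi_v=r_v-d_v\pi_v$. Each $\xi_v$ is a sum of $O(\delta)$ independent centred vectors $Z$. These satisfy $(Z,Z)=O(1/\delta)$, and $\mathbb E(Z,\phi)^2=O(\delta^{-2})(\phi,\phi)$ for deterministic $\phi$. Expanding the sums gives, for $u\ne v$,

$$\mathbb E(\xi_v,\phi)^2=O(1/\delta)(\phi,\phi),\qquad\mathbb E(\xi_u,\xi_v)^2=O(1/\delta),\qquad\operatorname{Var}\big[(\xi_v,\xi_v)\big]=O(1/\delta).\tag{17}$$

Also,

$$\mathbb E(\xi_v,\xi_v)\le s_v:=d_v\sum_i\frac{\pi_v(i)}{\delta h_i}=O(1).$$

On $\Lambda_0=\{v\in\Lambda:b_v=0\}$ we have $s_v=\langle\nu/h\rangle+o(1)$ and $e_v\ge1+\epsilon$. By Lemma 3(c), $s_v/e_v$ is bounded away from $1$ there.

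By (17), the Gram matrix of all the $\xi_v$ differs from its diagonal mean by a matrix of expected squared Frobenius norm $O(\delta)$. So, with high probability,

$$\sum_v(\xi_v\cdot g)^2\le\delta^{3/5}\|g\|^2\qquad\text{for all }g.\tag{18}$$

*The gap.* Let $\mathcal L$ be the Laplacian of $B$, and let $g$ satisfy $\hat\nu\cdot g=0$. The set $\Lambda\cup\{0\}$ is independent, so we can minimize over its coordinates one at a time. With loops still included in $e_i$ and $r_i$, this gives

$$g^{\mathsf T}(\mathcal L-\lambda)g\ge\sum_{i\in H}e_ig_i^2-2\sum_{i\in H}g_i\,(r_i\cdot g)-\frac{(\hat m\cdot g)^2}\epsilon-\sum_{v\in\Lambda}\frac{(r_v\cdot g)^2}{e_v}.\tag{19}$$

For $v\in H\cup\Lambda_0$ we have $r_v\cdot g=\xi_v\cdot g$. By (18) and $\sum_Hg_i^2=O(1/\delta)\|g\|^2$, the second term in (19) is $o(1)\|g\|^2$.

For $v\in\Lambda\setminus\Lambda_0$ we have $e_v\ge\max(\delta\hat Sb_v,\delta^{3/4})$ and $d_v\pi_v\cdot g=(1+o(1))\,\delta b_v\,\hat\sigma\cdot g$. By (18), these nodes contribute at most $(\delta n/S)(\hat\sigma\cdot g)^2+o(1)\|g\|^2$ to the last sum.

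Let $\phi_1,\phi_2$ be the projections of $\hat m/\sqrt\epsilon$ and $\sqrt{\delta n/S}\,\hat\sigma$ orthogonally to $\hat\nu$ in $(\cdot,\cdot)$. Projection does not change their products with $g$. The right side of (19) is therefore at least

$$(1-o(1))\|g\|^2-(\phi_1\cdot g)^2-(\phi_2\cdot g)^2-\sum_{v\in\Lambda_0}\frac{(\xi_v\cdot g)^2}{e_v}.\tag{20}$$

Consider the Gram matrix of $\phi_1$, $\phi_2$ and the vectors $\xi_v/\sqrt{e_v}$, $v\in\Lambda_0$. Its mean consists of two blocks.

- The $2\times2$ block of $\phi_1,\phi_2$ converges, since $n/\delta\to1/\rho$. By Lemma 3(d), its limit has norm at most $1-\beta$.
- The other block is diagonal, with entries at most $s_v/e_v$, which are bounded away from $1$.

By (17), the deviation from the mean has expected squared Frobenius norm

$$O(1/\delta)\Big(1+\sum_{v\in\Lambda}\frac1{e_v}\Big)^2=O(\delta^{-1/2}).$$

So with high probability the Gram matrix has norm bounded away from $1$, and (20) is nonnegative. Thus $\mathcal L-\lambda$ is positive semidefinite on a hyperplane, and $\lambda_2(B)\ge\lambda$.

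*Inequality (15).* Take $y_i=(1+\kappa)/(\delta h_i)$ on $H$, and $y_v=C/e_v$ on $\Lambda\cup\{0\}$.

For node $0$, we have $\sum_i\hat m_i/(\delta h_i)\to\langle m/h\rangle/\rho<\epsilon=e_0$. For $v\in\Lambda$, Hoeffding's inequality gives $\sum_ir_v(i)/(\delta h_i)=s_v+o(1)$ uniformly, with high probability. The ratio $s_v/e_v$ is bounded away from $1$ on all of $\Lambda$. So (15) holds off $H$ for a small constant $\kappa$ and a large constant $C$.

For $i\in H$, the neighbours in $H\cup\{0\}$ contribute $O(h_i)$ to the sum in (15). The neighbours in $\Lambda$ contribute a sum of independent bounded terms with mean $O(\delta^{1/4}h_i)$. By Chernoff's bound, this sum is at most $\delta^{1/2}h_i$ for all $i$ with high probability. Now (16) gives (15) on $H$. ∎

### 3.3 From the template to the prescribed degrees

Fix $\delta$ and $B$, and let $N\to\infty$. A *random $q$-lift* of $B$ replaces each node by $q$ copies and each link by an independent uniform perfect matching. Its Laplacian spectrum consists of that of $B$ together with new eigenvalues. We use two published results, both for fixed $B$ and $q\to\infty$.

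- The set of new eigenvalues converges in probability, in Hausdorff distance, to the Laplacian spectrum of the universal covering tree of $B$ [11].
- The probability that $j$ independent uniform permutations of $q$ points pairwise disagree everywhere tends to $e^{-j(j-1)/2}$ [13]. Hence the lift is simple with probability bounded away from zero.

Inequality (15) is a certificate of the standard kind for tree spectra (compare [14]). Root the covering tree. For each parent $v$ and child $u$, use $2g_vg_u\le y_ug_v^2+g_u^2/y_u$. Summing over links and applying (15) shows that the spectrum of the tree lies in $[\lambda,\infty)$. There are thus simple $q$-lifts with $\lambda_2\ge\lambda-o(1)$.

Take $q=\lfloor N/(n+1)\rfloor$ and sort the prescribed degrees increasingly. Assign consecutive groups of $q$ nodes to the template nodes $0,\dots,n$. By the definition of $\hat k_v$, for large $N$ no degree in the lift exceeds its prescribed value. At most $n$ nodes are left over, and their prescribed degrees tend to infinity.

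Let $\Delta$ be the maximum degree of $B$. For some $\vartheta>0$, at least $3\vartheta N$ nodes have prescribed degree in $(\Delta,2\Delta]$; call them *spare*. Choose a constant $K>2\Delta$ so that the nodes of degree above $K$, called *big*, carry at most $\vartheta N$ link ends. This is possible because the mean degree converges. We complete the graph in two steps.

First, give each big node its missing links by joining it to spare nodes not yet adjacent to it. Use each spare node at most once. At least $2\vartheta N$ spare nodes still lack a link afterwards.

Second, add a largest possible set of new links between non-big nodes, keeping the graph simple and respecting the prescribed degrees. Nodes that still lack a link are pairwise adjacent, so there are at most $K+1$ of them. This step has therefore added at least $\vartheta N-K$ links.

Suppose some deficit remains. By parity, there are two missing link ends, at nodes $v$ and $v'$, possibly equal. Choose a link $uu'$ from the second step with both ends outside the closed neighbourhoods of $v$ and $v'$; only $O(K^2)$ links are excluded. Replacing $uu'$ by $vu$ and $v'u'$ contradicts maximality. So the graph has exactly the prescribed degrees.

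Adding links cannot decrease the Laplacian form. For the links joining a leftover node $u$ to its neighbours $v$, use

$$(g_u-g_v)^2\ge\frac\kappa{1+\kappa}\,g_u^2-\kappa g_v^2,$$

with $\kappa\to0$ so slowly that $\kappa k_u\to\infty$. These neighbourhoods are disjoint. On the hyperplane where $g$ sums to zero over the lift, the Rayleigh quotient is therefore at least $\lambda-o(1)$. Hence $\lambda_2\ge\delta-\epsilon-o(1)$.

The links of the first step form disjoint stars, and the remaining links form a graph of maximum degree at most $K$. Thus $k_{\max}\le\lambda_N\le k_{\max}+2K+1$. Since $k_{\max}\to\infty$ and $\epsilon>c$ was arbitrary, this and section 2 prove part (i).

It remains to compute $r$. We have $\overline{k^3}\to\infty$, and for every $C$,

$$\overline{k^2}\le C\,\overline k+\big(\overline{k1_{k>C}}\;\overline{k^3}\big)^{1/2}.$$

Therefore $(\overline{k^2})^2=o(\overline{k^3})$. This also shows that the factor multiplying $1-r$ in (1) diverges. In our networks $\sum_{i\sim j}k_ik_j=O(N\overline{k^2})$, so

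$$r=\frac{2(N\overline k)^{-1}\sum_{i\sim j}k_ik_j-(\overline{k^2}/\overline k)^2}{\overline{k^3}/\overline k-(\overline{k^2}/\overline k)^2}\longrightarrow0 .$$

This proves part (iii). The insensitivity of $r$ to negative correlations under heavy tails was pointed out in [15].

## 4. Conclusions

For $2<\gamma\le3$, the design problem of [2] has the asymptotic solution

$$Q^*=\frac{k_{\max}}{k_{\min}-c(\gamma)+o(1)} .$$

The correlation-dependent inequality (3) is attained in this limit, whereas (1) gives no constraint unless $r\to1$. At $\gamma=3$, optimal wiring reduces the distance to Fiedler's bound from about $2\sqrt{k_{\min}}$ for uncorrelated networks to about $0.24$, and no wiring does better.

The staircase law makes precise the disassortativity observed in [2, 3]. Minimal nodes must avoid nodes of degree below $2k_{\min}$, which in an uncorrelated network with $\gamma=3$ would receive half of their links. They must also spread out: a node above the threshold has only of order $k/k_{\min}$ minimal neighbours.

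Proposition 1 holds for finite networks, but its sharpness is proved only when $N\to\infty$ and then $k_{\min}\to\infty$. The exact optimum at small fixed minimum degree, such as the value $2$ simulated in [2], is not determined here. Neither is the constant for $\gamma>3$.
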